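\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\CP{\mathbb{C}P}
\def\G{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\depth}{depth}

\title[Equivariant $K$-theory of GKM manifolds]
{Equivariant $K$-theory of GKM manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact connected Lie group $G$ act on a closed manifold $M$, in such a
way that a maximal torus has finitely many fixed points, with pairwise
independent weights at each of them. We determine exactly when the integral
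ring $K_G(M)$ has a Goresky-Kottwitz-MacPherson description, and we give a
sufficient condition which involves only non-equivariant $K$-theory. This
extends the theorem of Mare and Willems on quaternionic flag manifolds. We also
show that the vanishing of the odd cohomology of $M$ is not sufficient: for an
explicit torus action on $\CP^2\times S^4$, the map to the ring of the graph
is neither injective nor surjective, even with complex coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, $T$ a maximal torus, $W$ the Weyl
group, and $\Lambda$ the character lattice of $T$. The representation ring
$R[T]$ has the basis $e^\alpha$, $\alpha\in\Lambda$, and $R[G]=R[T]^W$.
A closed smooth $G$-manifold $M$ will be called a {\it GKM manifold}
(after Goresky, Kottwitz, and MacPherson \cite{GKM}) if $M^T$ is finite and the
weights of $T$ on each tangent space $T_pM$, $p\in M^T$, are pairwise linearly
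independent. No assumption on the cohomology of $M$ is included in this
definition.

Such a manifold has a labelled graph $\Gamma$. The vertices are the points of
$M^T$, the edges are the $T$-invariant 2-spheres which join them, and the label
of an edge is the weight by which $T$ rotates it (see Section \ref{graph}).
The ring of the graph is
$$K(\Gamma)=\Big\{(f_p)\in\prod_{p\in M^T}R[T] \ : \
\begin{array}{l}1-e^\alpha \text{ divides } f_p-f_q \text{ for each}\\
\text{edge from $p$ to $q$ with label }\alpha\end{array}\Big\}.$$
The Weyl group acts on it by $(wf)_{wp}=w(f_p)$. Let
$K_G^*=K_G^0\oplus K_G^1$ be complex topological equivariant $K$-theory
\cite{Se}, and write $K_G=K_G^0$. Restriction to $M^T$ gives a ring homomorphism
$$i_G^*:K_G(M)\to K(\Gamma)^W.$$
We say that {\it the GKM description holds for $G$} if $K^1_G(M)=0$ and
$i_G^*$ is an isomorphism. An element of $K(\Gamma)^W$ is determined by one
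entry $f_p$ for each $W$-orbit in $M^T$, and this entry lies in $R[G_p]$ if the
stabilizer $G_p$ is connected.

Mare and Willems \cite[Theorem 1.2]{MW} obtained this description for the
action of $G=Sp(1)^n$ on the quaternionic flag manifold
$Fl_n(\bH)=Sp(n)/G$, and they treated the octonionic flag manifold in
\cite{MW2}. They asked for further examples and singled out three features of
these two spaces: they are homogeneous, $G$ and $T$ have the same fixed points,
and there is a decomposition into $T$-invariant complex cells. Our first result
needs none of these. It uses the following condition on the ordinary
$K$-theory of the fixed point sets $M^t$:
\begin{equation}\label{cond}\tag{$*$}
K^1(M^t)\otimes\bZ[1/m]=0\quad\text{for every $t\in T$ of finite order $m\geq1$.}
\end{equation}
For instance, (\ref{cond}) is satisfied if $H^{\rm odd}(M^t;\bZ)=0$ for all $t$.

\begin{theorem}\label{firstmain}
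Let $M$ be a GKM manifold. If {\rm (\ref{cond})} is satisfied, then the GKM
description holds for $G$. Moreover, {\rm (\ref{cond})} is satisfied if and
only if the GKM description holds for $T$ and the resulting map
$$K(\Gamma)\otimes_{R[T]}R[C]\to K_C^*(M)$$
is an isomorphism for every closed subgroup $C\subset T$.
\end{theorem}

The second result gives necessary and sufficient conditions for the group $G$
alone. A module is called reflexive if the canonical map to its double dual is
bijective.

\begin{theorem}\label{secondmain}
Let $M$ be a GKM manifold.

(a) The GKM description holds for $G$ if and only if $K_G^*(M)$ is a reflexive
$R[G]$-module.

(b) It holds for $G$ if $K^1_C(M)=0$ for every closed subgroup $C\subset T$ of
codimension at most two. The converse is true if $\pi_1(G)$ is torsion-free.
\end{theorem}

For homogeneous spaces we obtain the following. The theorem of Mare and
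Willems is the case $\G=Sp(n)$, $G=H=Sp(1)^n$.

\begin{corollary}\label{homog}
Let $\G$ be a compact connected Lie group with maximal torus $T$. Let $G$ and
$H$ be closed subgroups containing $T$, with $G$ connected. Then $\G/H$ is a
GKM manifold, and the GKM description holds for $G$ if and only if $H$ is
connected. In that case $K_G(\G/H)$ is the ring of all $W_G$-equivariant maps
$f:W_\G/W_H\to R[T]$ such that $1-e^\alpha$ divides $f(p)-f(s_\alpha p)$, for
all $p$ and all roots $\alpha$ of $\G$.
\end{corollary}

In real equivariant cohomology, the corresponding description holds as soon as
$H^{\rm odd}(M;\bR)=0$ (see \cite{GKM}, and \cite{GM} for non-abelian groups).
One would therefore like to replace (\ref{cond}) by a hypothesis on the
cohomology of $M$ alone. Our last result shows that this fails.

\begin{theorem}\label{thirdmain}
(a) There is a smooth action of $T=(S^1)^2$ on $M=\CP^2\times S^4$ which makes
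it a GKM manifold, with the same labelled graph as a linear action, and for
which
$$i_T^*\otimes\bC:K_T(M)\otimes\bC\to K(\Gamma)\otimes\bC$$
is neither injective nor surjective.

(b) Every compact connected Lie group $G$ of rank at least two has a simply
connected GKM manifold, whose integral cohomology is torsion-free and
concentrated in even degrees, for which $i_G^*\otimes\bC$ is neither injective
nor surjective.
\end{theorem}

\noindent{\bf Remarks.}
1. For torus actions, Atiyah \cite[Lecture 7]{At2} proved an exact sequence
which yields the GKM description when $K_T^*(M)$ is free over $R[T]$.
Integral descriptions are also known for flag varieties \cite{Mc}, \cite{KK},
for the algebraic $K$-theory of smooth proper varieties \cite{VV}, for
Hamiltonian torus actions \cite{HL}, and, for general groups, for spaces with a
suitable oriented stratification \cite{HHH}. Our use of depth goes back to
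Atiyah. Theorem \ref{secondmain} and Proposition \ref{cs} are integral
$K$-theoretic counterparts of criteria obtained in cohomology over a field of
characteristic zero by Allday, Franz, and Puppe \cite{AFP} and, for non-abelian
groups, by Franz \cite{Fr}. The passage from $T$ to $G$ rests on the work of
Harada, Landweber, and Sjamaar \cite{HLS}. The formula in Corollary \ref{homog}
can also be assembled from \cite{Mc} and \cite{HLS}; the graph of $\G/H$ was
described in \cite{GHZ}.

2. Knutson and Rosu \cite[Appendix A]{Ro} state the GKM description, with
complex coefficients, for torus actions which are equivariantly formal in the
cohomological sense. It is quoted for GKM manifolds in \cite[Section 2]{GSZ}.
Theorem \ref{thirdmain} shows that it is false in this generality. The method
of \cite{Ro} computes $K_T(M)\otimes\bC$ near $t$ from $H_T^*(M^t)$, so it
requires all the $M^t$ to be equivariantly formal. They are so for smooth
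projective varieties and for Hamiltonian actions, but not in our example. The
statement is true, even over $\bZ$, for GKM manifolds with $K^1(M)=0$ and
connected $T$-stabilizers (Proposition \ref{connected}).

3. The example is built from the Koras-Russell cubic threefold \cite{KR}. The
failure of Smith theory for cyclic groups of order $6$, on which it depends,
goes back to Conner and Floyd \cite{CF}. Torsion in the
$\bC^*$-equivariant Grothendieck groups of Koras-Russell threefolds was found
by Bell \cite{Be}. Those threefolds are not compact and their weights are not
pairwise independent.

4. If $G$ has rank at most two, the vanishing condition in Theorem
\ref{secondmain}(b) is equivalent to (\ref{cond}), by Proposition \ref{all}.
We do not know whether the two conditions are equivalent for GKM manifolds in
higher rank.

\section{The graph of the action}\label{graph}

In this section we list the facts about equivariant $K$-theory which will be
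needed, and we interpret $K(\Gamma)$ topologically. The reference for the
former is \cite{Se}. Here $M$ is any closed $T$-manifold.

Linearly independent weights $\alpha_1,\ldots,\alpha_k$ determine a chain of
closed subgroups
\begin{equation}\label{chain}
T=T_0\supset T_1\supset\ldots\supset T_k,\qquad
T_i=\ker e^{\alpha_1}\cap\ldots\cap\ker e^{\alpha_i}.
\end{equation}
Every closed subgroup of codimension $k$ arises as $T_k$: take a basis of its
annihilator in $\Lambda$. We have $R[T_i]=R[T_{i-1}]/(1-e^{\alpha_i})$, and
$1-e^{\alpha_i}$ is not a zero-divisor in $R[T_{i-1}]$, because $\alpha_i$ has
infinite order as a character of $T_{i-1}$. In particular, $1-e^\alpha$ and
$1-e^\beta$ are relatively prime in the factorial ring $R[T]$ if $\alpha$ and
$\beta$ are linearly independent.

\begin{itemize}
\item[(K1)] For a compact Lie group $L$, the $L$-equivariant $K$-theory of a
closed $L$-manifold is finitely generated over the Noetherian ring $R[L]$.

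\item[(K2)] If $C$ acts trivially on $X$, then $K_C^*(X)=K^*(X)\otimes R[C]$.
If a subtorus $S\subset T$ acts trivially on a compact $T$-pair $(X,Y)$, then
$K_T^*(X,Y)$ is graded by the characters of $S$, and $e^\alpha$ shifts the
degree by $\alpha|_S$. Hence $1-e^\alpha$ acts injectively on it whenever
$\alpha|_S\neq0$.

\item[(K3)] For a prime ideal $\p\subset R[T]$, consider the subgroup
$$\Lambda_\p=\{\alpha\in\Lambda \ : \ 1-e^\alpha\in\p\}$$
and its annihilator $C_\p\subset T$. By the localization theorem
\cite[Proposition 4.1]{Se}, the map $K_T^*(M)_\p\to K_T^*(M^{C_\p})_\p$ is an
isomorphism. The same is true for any compact abelian Lie group in place of $T$.

\item[(K4)] In the chain (\ref{chain}), $T_{i-1}/T_i$ is the unit circle in the
representation $e^{\alpha_i}$. The Thom isomorphism therefore gives a periodic
exact sequence
\begin{multline*}
\ldots\to K^j_{T_{i-1}}(M)\xrightarrow{1-e^{\alpha_i}}K^j_{T_{i-1}}(M)\\
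\to K^j_{T_i}(M)\to K^{j+1}_{T_{i-1}}(M)\to\ldots
\end{multline*}
\end{itemize}

We set
$$B(M)=\bigcap_S\im\big(K_T^*(M^S)\to K_T^*(M^T)\big),$$
where $S$ runs over the subtori of codimension one. This module contains the
image of the restriction map $i_T^*:K_T^*(M)\to K_T^*(M^T)$.

Suppose that $M$ is a GKM manifold. A component of $M^S$ which meets $M^T$ is
either a point, or a closed surface on which the circle $T/S$ acts
non-trivially with a fixed point. Such a surface is $S^2$ or $\bR P^2$, with a
standard action having two fixed points, respectively one (see
\cite[Lemma 3.3]{GM}). The spheres obtained in this way are the edges of
$\Gamma$. The label of an edge is its weight at either pole. It is defined up
to sign, which does not affect $K(\Gamma)$.

\begin{lemma}\label{bgamma}
If $M$ is a GKM manifold, then $B(M)=K(\Gamma)$.
\end{lemma}

\begin{proof}
A component of $M^S$ with at most one fixed point imposes no condition. An edge
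with label $\alpha$ is the union of two invariant discs, which meet in the
orbit $T/\ker e^\alpha$. By the Mayer-Vietoris sequence, a pair $(f_p,f_q)$
extends over it if and only if $f_p$ and $f_q$ have the same image in
$R[\ker e^\alpha]=R[T]/(1-e^\alpha)$.
\end{proof}

\section{$T$-equivariant $K$-theory}\label{torus}

In this section $M$ is an arbitrary closed $T$-manifold, unless otherwise
specified. We use the notations
$$A=K_T^*(M),\qquad N=\ker i_T^*,\qquad Q=B(M)/\im i_T^*.$$

\begin{lemma}\label{support}
Let $\p$ be a prime ideal of $R[T]$. If $\Lambda_\p=0$, then $N_\p=0$. If
$\rk\Lambda_\p\le1$, then $Q_\p=0$.
\end{lemma}

\begin{proof}
If $\Lambda_\p=0$, then $C_\p=T$ and both assertions follow from (K3). If
$\Lambda_\p$ has rank one, the identity component $S$ of $C_\p$ has codimension
one. The spaces $M$ and $M^S$ have the same $C_\p$-fixed points, so
$A_\p\to K_T^*(M^S)_\p$ is an isomorphism by (K3). Thus $B(M)_\p$ lies in the
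image of $A_\p$.
\end{proof}

The next result is an integral Chang-Skjelbred lemma, together with its
converse.

\begin{proposition}\label{cs}
The following are equivalent:
\begin{itemize}
\item[(i)] $i_T^*:A\to B(M)$ is bijective.
\item[(ii)] For each $\alpha\neq0$, the element $1-e^\alpha$ acts injectively
on $A$; and if $\alpha,\beta$ are linearly independent, then $1-e^\beta$ acts
injectively on $A/(1-e^\alpha)A$.
\item[(iii)] The map $K_T^*(M)\to K_C^*(M)$ is surjective for every closed
subgroup $C\subset T$ of codimension at most two.
\end{itemize}
\end{proposition}

\begin{proof}
We write $a=1-e^\alpha$ and $b=1-e^\beta$.

(ii) $\Leftrightarrow$ (iii). Let $T\supset T_1\supset T_2$ be the chain of
$\alpha,\beta$. By (K4), $a$ is injective on $A$ if and only if
$A\to K^*_{T_1}(M)$ is onto, and then $K^*_{T_1}(M)=A/aA$. In that case, again
by (K4), $b$ is injective on $A/aA$ if and only if $A\to K^*_{T_2}(M)$ is onto.

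(ii) $\Rightarrow$ (i). Suppose $N\neq0$. By Lemma \ref{support}, an
associated prime of $N$ contains some $1-e^\alpha$ with $\alpha\neq0$. This
element kills a non-zero element of $A$, contrary to (ii). We can thus regard
$A$ as a submodule of $B(M)$.

Suppose $Q\neq0$. An associated prime $\p$ of $Q$ has $\rk\Lambda_\p\geq2$, by
the same lemma. So there are $f\in B(M)\setminus A$ and linearly independent
$\alpha,\beta$ with $af,bf\in A$. From $b(af)=a(bf)$ and (ii) we obtain
$af=a\xi$ for some $\xi\in A$. By (K2), $a$ is injective on $K_T^*(M^T)$.
Hence $f=\xi$, a contradiction.

(i) $\Rightarrow$ (ii). We identify $A$ with $B(M)$. The first part of (ii)
follows from (K2). Assume that $b\xi=a\eta$, where $\xi,\eta\in A$. The space
$M^T$ satisfies (iii) by (K2), so it satisfies (ii). Therefore $\xi=af$ and
$\eta=bf$ for some $f\in K_T^*(M^T)$. Let $S$ be a subtorus of codimension one.
Since $af$ and $bf$ extend over $M^S$, the coboundary of $f$ in
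$K_T^*(M^S,M^T)$ is killed by both $a$ and $b$. At least one of $\alpha,\beta$
is non-zero on $S$, so the coboundary vanishes by (K2). Thus $f\in B(M)=A$ and
$\xi\in aA$.
\end{proof}

\begin{corollary}\label{codimtwo}
For a GKM manifold, the GKM description holds for $T$ if and only if
$K_C^1(M)=0$ for all closed subgroups $C\subset T$ of codimension at most two.
\end{corollary}

\begin{proof}
By Lemma \ref{bgamma}, the GKM description is condition (i). If it holds, then
$K_T^1(M)=0$, and (iii) gives $K_C^1(M)=0$. Conversely, if these groups vanish,
(K4) shows that the maps $K_T^*(M)\to K_{T_1}^*(M)\to K_{T_2}^*(M)$ are onto
for every chain, which is (iii).
\end{proof}

We now turn to condition (\ref{cond}).

\begin{proposition}\label{all}
Condition {\rm (\ref{cond})} holds if and only if $K_C^1(M)=0$ for every closed
subgroup $C\subset T$. In this case $K_C(M)=K_T(M)\otimes_{R[T]}R[C]$ for all
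such $C$.
\end{proposition}

\begin{proof}
Assume first that all $K_C^1(M)$ vanish. Let $t$ generate a group $C$ of order
$m$, and let $\ell$ be a prime number not dividing $m$. Choose an embedding of
the character group of $C$ into $\overline{\mathbb F}_\ell^{\,\times}$, and let
$\p$ be the kernel of the induced map $R[C]\to\overline{\mathbb F}_\ell$. Then
$C_\p=C$, and (K3), (K2) give
$$0=K_C^1(M)_\p=K^1(M^t)\otimes R[C]_\p.$$
The homomorphism $\bZ_{(\ell)}\to R[C]_\p$ is flat and local, hence faithfully
flat. So $K^1(M^t)_{(\ell)}=0$ for all such $\ell$, which proves (\ref{cond}).

Now assume (\ref{cond}). We proceed in three steps.

\smallskip
\noindent{\it Step 1. If $\p\subset R[T]$ is prime and $D=C_\p$, then
$K_D^1(M)_\p=0$.}

The ideal $\p$ is the preimage of a prime ideal of $R[D]$ which contains
$1-\chi$ for no non-trivial character $\chi$. By (K3) for the group $D$, and
(K2),
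$$K_D^1(M)_\p=K^1(M^D)\otimes R[D]_\p.$$
It is therefore enough to find $t$ of finite order $m\notin\p$ with $M^t=M^D$.

Only finitely many subgroups of $T$ occur as stabilizers of points of $M$. Let
$H_1,\ldots,H_s$ be those which do not contain $D$. Choose $\gamma_i\in\Lambda$
trivial on $H_i$ and non-trivial on $D$, so that $1-e^{\gamma_i}\notin\p$.
Since $R[T]$ is a Jacobson ring, there is a maximal ideal $\m\supset\p$ which
does not contain $\prod_i(1-e^{\gamma_i})$. The field $R[T]/\m$ is finite, and
$\Lambda/\Lambda_\m$ embeds into its multiplicative group. Hence $C_\m$ is
cyclic, of finite order $m\notin\m$. It is contained in $D$, and in none of the
$H_i$, because $\gamma_i\notin\Lambda_\m$. A generator $t$ of $C_\m$ has the
required properties.

\smallskip
\noindent{\it Step 2. We have $K_T^1(M)=0$, and
$\depth A_\p\geq\rk\Lambda_\p$ whenever $A_\p\neq0$.}

Form the chain (\ref{chain}) from a basis $\alpha_1,\ldots,\alpha_k$ of
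$\Lambda_\p$, so that $T_k=D$, and localize (K4) at $\p$. If
$K^1_{T_i}(M)_\p=0$, then the element $1-e^{\alpha_i}\in\p$ acts surjectively
on $K^1_{T_{i-1}}(M)_\p$. This module then vanishes, by (K1) and Nakayama's
lemma. Starting from Step 1, we find that $K^1_{T_i}(M)_\p=0$ for all $i$. As
$\p$ is arbitrary, $K_T^1(M)=0$. Moreover, the sequences
$$0\to K_{T_{i-1}}(M)_\p\xrightarrow{1-e^{\alpha_i}}K_{T_{i-1}}(M)_\p
\to K_{T_i}(M)_\p\to0$$
are exact. So the $1-e^{\alpha_i}$ form a regular sequence of length $k$ on
$A_\p$.

\smallskip
\noindent{\it Step 3. Conclusion.}

Let now $\alpha_1,\ldots,\alpha_k$ be any linearly independent weights. Set
$a_i=1-e^{\alpha_i}$ and $A_i=A/(a_1,\ldots,a_i)A$. We claim that $a_i$ is
injective on $A_{i-1}$ for all $i$. If not, take the first $i$ for which this
fails. Then $a_i$ lies in an associated prime $\p$ of $A_{i-1}$. The elements
$a_1,\ldots,a_{i-1}$ lie in $\p$ and form a maximal regular sequence on
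$A_\p\neq0$, so $\depth A_\p=i-1$. But $\Lambda_\p$ contains
$\alpha_1,\ldots,\alpha_i$, which contradicts Step 2. The claim and (K4) give,
by induction on $i$, that $K^1_{T_i}(M)=0$ and
$K_{T_i}(M)=A_i=A\otimes_{R[T]}R[T_i]$.
\end{proof}

We end the section with a case in which (\ref{cond}) reduces to a condition on
$M$ itself. For the analogous statement in integral cohomology, see \cite{FP}.

\begin{proposition}\label{connected}
If $K^1(M)=0$ and all $T$-stabilizers are connected, then {\rm (\ref{cond})}
holds.
\end{proposition}

\begin{proof}
Let $S$ be any subtorus and $\ell$ a prime number. Let $\m\subset R[S]$ be
generated by $\ell$ and the augmentation ideal. The Nakayama argument of Step 2,
applied to a chain from $S$ to the trivial group, gives $K_S^1(M)_\m=0$. The
prime ideal $\p=\ell R[S]$ is contained in $\m$ and has $C_\p=S$. Hence
$K^1(M^S)\otimes R[S]_\p=0$, and $K^1(M^S)_{(\ell)}=0$ by faithful flatness.
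Thus $K^1(M^S)=0$.

A component $Y$ of $M^t$ is a connected $T$-manifold. Its principal stabilizer
$S$ is a subtorus which contains $t$ and acts trivially on $Y$. From
$Y\subset M^S\subset M^t$ we see that $Y$ is a component of $M^S$, so
$K^1(Y)=0$.
\end{proof}

\section{$G$-equivariant $K$-theory}\label{group}

This section contains the proofs of Theorems \ref{firstmain} and
\ref{secondmain}. Let $M$ be a closed $G$-manifold. The restriction map
$j^*:K_G^*(M)\to K_T^*(M)$ takes values in the $W$-invariants. It is injective,
since holomorphic induction $j_*$ is a left inverse
\cite[Proposition 4.9]{At1}. By \cite[Section 4]{HLS}, the composition $j^*j_*$
satisfies the Weyl character formula
\begin{equation}\label{weyl}
d\cdot j^*j_*(\xi)=\sum_{w\in W}\det(w)\,e^{w\rho-\rho}\,w(\xi),
\qquad\xi\in K_T^*(M).
\end{equation}
Here $\rho$ is half the sum of the positive roots, and
$$d=\sum_{w\in W}\det(w)\,e^{w\rho-\rho}=\prod_{\alpha>0}(1-e^{-\alpha}).$$

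\begin{lemma}\label{invariants}
The image of $i_G^*=i_T^*\circ j^*$ is $(\im i_T^*)^W$.
\end{lemma}

\begin{proof}
One inclusion is clear. If $f=i_T^*(\xi)$ is $W$-invariant, then restricting
(\ref{weyl}) to $M^T$ gives $d\cdot i_G^*(j_*\xi)=d\cdot f$. By (K2) we can
cancel $d$.
\end{proof}

Consequently, for any closed $G$-manifold which satisfies the conditions of
Proposition \ref{cs}, restriction gives an isomorphism
\begin{equation}\label{nonab}
K_G^*(M)\simeq B(M)^W.
\end{equation}
From now on $M$ is a GKM manifold. Then (\ref{nonab}) says that the GKM
description for $T$ implies the one for $G$.

\begin{proof}[Proof of Theorem \ref{firstmain}]
Assume (\ref{cond}). By Proposition \ref{all} and Corollary \ref{codimtwo}, the
GKM description holds for $T$, hence for $G$, and
$K_C^*(M)=K(\Gamma)\otimes_{R[T]}R[C]$ for all $C$. Conversely, the last
equality implies $K_C^1(M)=0$ for all $C$, so (\ref{cond}) holds by Proposition
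\ref{all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secondmain}]
(a) The ring $R[G]=R[T]^W$ is a Noetherian normal domain, and $R[T]$ is finite
over it. Hence a prime ideal of $R[T]$ has the same height as its intersection
with $R[G]$. We use the following criterion \cite[Chapter VII, \S4.2]{Bou}: a
finitely generated $R[G]$-module $P$ is reflexive if and only if it is
torsion-free and $P=\bigcap_\q P_\q$, where $\q$ runs over the prime ideals of
height one.

We first check that $P=K(\Gamma)^W$ is always reflexive. An element $f$ of
$\bigcap_\q P_\q$ is a $W$-invariant tuple with entries in the fraction field of
$R[T]$. Each $f_p$, and each quotient $(f_p-f_q)/(1-e^\alpha)$ attached to an
edge, lies in $\bigcap_\q R[T]_\q$. This intersection is contained in the
localization of $R[T]$ at each of its primes of height one, so it equals
$R[T]$. Thus $f\in P$. This proves the ``only if'' part.

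Now suppose that $K_G^*(M)$ is reflexive. If $\xi\in K_G^*(M)$ restricts to zero
on $M^T$, then $j^*\xi$ is killed by a non-zero $\chi\in R[T]$, by Lemma
\ref{support} for $\p=0$. So $\xi$ is killed by $\prod_w w(\chi)\in R[G]$, and
$\xi=0$. Hence $K_G^1(M)=0$ and $i_G^*$ is injective.

Take $f\in K(\Gamma)^W$ and a prime $\q\subset R[G]$ of height one. The primes
$\p$ of $R[T]$ disjoint from $R[G]\setminus\q$ have height at most one. They
are principal, so they cannot contain two relatively prime elements, and
$\rk\Lambda_\p\le1$. Lemma \ref{support} gives $Q_\q=0$. Therefore
$sf\in\im i_T^*$ for some $s\in R[G]\setminus\q$, and $sf\in\im i_G^*$ by Lemma
\ref{invariants}. We conclude that $f$ lies in
$\bigcap_\q(\im i_G^*)_\q=\im i_G^*$.

(b) The first assertion follows from Corollary \ref{codimtwo} and
(\ref{nonab}). If $\pi_1(G)$ is torsion-free, then $R[T]$ is free over $R[G]$
\cite{Pi}, \cite{St}, and
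\begin{equation}\label{kunneth}
K_T^*(X)=R[T]\otimes_{R[G]}K_G^*(X)
\end{equation}
for every closed $G$-manifold $X$ (see \cite{Mc} and \cite[Section 4]{HLS}).
Suppose that the GKM description holds for $G$. Then $K_G^*(M)$ is reflexive.
Duals of finitely generated modules commute with flat base change, so
$K_T^*(M)$ is reflexive over $R[T]$. By (a), applied to $T$, the GKM
description holds for $T$. Corollary \ref{codimtwo} completes the proof.
\end{proof}

When $G$ and $T$ have the same fixed points, as in \cite{MW}, the congruences
can be written inside $R[G]$. For distinct $p,q\in M^T$, let
$\alpha_1,\ldots,\alpha_k$ be the labels of the edges from $p$ to $q$, and set
$$E_{pq}=\prod_{i=1}^k\big(e^{\alpha_i/2}-e^{-\alpha_i/2}\big).$$

\begin{proposition}\label{euler}
If $G$ is simply connected and $M^G=M^T$, then $E_{pq}\in R[G]$ and
$$K(\Gamma)^W=\Big\{(f_p)\in\prod_{p\in M^G}R[G] \ : \
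f_p-f_q\in E_{pq}R[G]\text{ for all }p\neq q\Big\}.$$
\end{proposition}

\begin{proof}
Let $\beta$ be a root. The reflection $s_\beta$ fixes $p$ and $q$, so it
permutes the pairs $\pm\alpha_i$. We cannot have $s_\beta\alpha_i=-\alpha_i$.
Indeed, $\alpha_i$ would then be proportional to $\beta$. If $S$ is the identity
component of $\ker e^\beta$, then $(T_pM)^S$ would be the plane of weight
$\alpha_i$. The connected group $Z_G(S)$ acts on this plane by rotations, so
$e^{\alpha_i}$ would extend to a character of $Z_G(S)$ and be fixed by
$s_\beta$.

Hence each $\alpha_i$ is either fixed by $s_\beta$, or satisfies
$s_\beta\alpha_i=\epsilon\alpha_j$ and $s_\beta\alpha_j=\epsilon\alpha_i$, with
$j\neq i$ and $\epsilon=\pm1$. In the first case
$\langle\alpha_i,\beta^\vee\rangle=0$, and in the second
$\langle\alpha_i,\beta^\vee\rangle=\pm\langle\alpha_j,\beta^\vee\rangle$. It
follows that $s_\beta E_{pq}=E_{pq}$ and that
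$\langle\sum\alpha_i,\beta^\vee\rangle$ is even. Since $G$ is simply connected,
$\frac12\sum\alpha_i\in\Lambda$. So $E_{pq}$ lies in $R[G]$, and differs from
$\prod(1-e^{\alpha_i})$ by a unit of $R[T]$.

The factors $1-e^{\alpha_i}$ are pairwise relatively prime, so they all divide
$f_p-f_q$ if and only if $E_{pq}$ does. If $f_p$ and $f_q$ are $W$-invariant,
then so is the quotient.
\end{proof}

\section{Homogeneous spaces}\label{homogeneous}

In this section we prove Corollary \ref{homog} and give two examples. We write
$M=\G/H$.

\begin{proof}[Proof of Corollary \ref{homog}]
The tangent space at a $T$-fixed point is a quotient of
${\rm Lie}(\G)/{\rm Lie}(T)$. Its weights are therefore distinct roots, up to
sign, and $M$ is a GKM manifold.

Let $H$ be connected. Choose a finite covering $\tilde\G\to\G$ with
$\pi_1(\tilde\G)$ torsion-free, and denote preimages by tildes. The kernel $Z$
lies in the maximal torus $\tilde T$, so $\tilde H$ is connected. By
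(\ref{kunneth}),
$$K^*_{\tilde T}(M)=R[\tilde T]\otimes_{R[\tilde\G]}R[\tilde H].$$
This module is concentrated in degree zero. It is free, because $R[\tilde H]$
is free over $R[\tilde\G]$ by the Pittie-Steinberg theorem \cite{Pi},
\cite{St}. By (K4) and induction along a chain, $K^*_{\tilde C}(M)$ is free over
$R[\tilde C]$ and concentrated in degree zero, for every closed $C\subset T$.
Since $Z$ acts trivially on $M$, the group $K_C^1(M)$ is the summand of
$K^1_{\tilde C}(M)$ which corresponds to the trivial character of $Z$. So it
vanishes. By Proposition \ref{all}, (\ref{cond}) holds, and Theorem
\ref{firstmain} applies.

It remains to identify the graph (compare \cite{GHZ}). We have $M^T=W_\G/W_H$.
Let $p\in M^T$, let $\alpha$ be a root of $\G$, and let $S$ be the identity
component of $\ker e^\alpha$. If $\alpha$ is a root of the stabilizer $\G_p$,
then $\alpha$ is not a weight at $p$ and $s_\alpha p=p$, so the stated
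congruence is vacuous. Otherwise the centralizer of $S$ in $\G_p$, which is
connected, equals $T$. The orbit $Z_\G(S)p=Z_\G(S)/T$ is then the edge with
label $\alpha$, and it joins $p$ to $s_\alpha p$.

Finally, let $H$ be disconnected, with $k$ components. Let $\xi\in K_G(M)$ be
the class of the homogeneous bundle associated with the regular representation
of $\pi_0(H)$, minus $k$. As $T$ is connected, $i_G^*(\xi)=0$. Take $h\in H$
outside the identity component, and $g\in\G$ with $t=ghg^{-1}\in T$. Then $t$
fixes $gH$, and its trace on the fibre of $\xi$ there is $-k$. So $\xi\neq0$.
\end{proof}

\noindent{\bf Examples.}
1. Let $\G=Sp(n)$ and $G=H=Sp(1)^n$, with the standard weights
$L^1,\ldots,L^n$. The fixed points are the permutations $\tau$ of $n$ letters.
The points $\tau$ and $(\mu,\nu)\tau$ are joined by two edges, with labels
$L^\mu\pm L^\nu$. The corresponding element $E_{pq}$ is $X_\mu-X_\nu$, where
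$X_\nu=e^{L^\nu}+e^{-L^\nu}$. Corollary \ref{homog} and Proposition \ref{euler}
thus give \cite[Theorem 1.2]{MW}.

2. Let $\G=G_2$ and $G=H=SO(4)$. Here $M^G\neq M^T$, and there is no
decomposition into even-dimensional cells, since $H_2(M;\bZ)=\bZ/2$. The roots
are $\pm\epsilon_i$ and $\epsilon_i-\epsilon_j$, where
$\epsilon_1+\epsilon_2+\epsilon_3=0$. Those of $H$ are $\pm\epsilon_1$ and
$\pm(\epsilon_2-\epsilon_3)$. There are three fixed points. For
$\{i,j,k\}=\{1,2,3\}$, the points $p_i$ and $p_j$ are joined by two edges, with
labels $\epsilon_i-\epsilon_j$ and $\epsilon_k$. Put
$X_i=e^{\epsilon_i}+e^{-\epsilon_i}$, so that
$(1-e^{\epsilon_k})(e^{\epsilon_i}-e^{\epsilon_j})=X_i-X_j$. Both reflections
in $W_G$ exchange $p_2$ and $p_3$, which makes the congruences between these
two points automatic. We obtain
$$K_{G}(M)=\big\{(f_1,f_2)\in R[SO(4)]\times R[T]^{\{\pm1\}} \ : \
X_1-X_2\text{ divides }f_1-f_2\big\}.$$

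\noindent{\bf Remark.} For $G=T$ and $H$ connected, Corollary \ref{homog} gives
$K_T(\G/H)=K_T(\G/T)^{W_H}$, which includes the first part of
\cite[Theorem 1.1]{MW}. In the arXiv version, that theorem also asserts that
the Schubert classes of the maximal length coset representatives generate this
subring. This is not correct as stated. For $n=2$ one of these classes belongs
to a Schubert divisor and has non-zero first Chern class, so it does not come
from $Fl_2(\bH)=S^4$.

\section{The action on $\CP^2\times S^4$}\label{example}

This section is devoted to Theorem \ref{thirdmain}. We use the fact that the
Koras-Russell cubic
$$\cR=\{(x,y,z_1,z_2)\in\bC^4 \ : \ x+x^2y+z_1^2+z_2^3=0\}$$
is contractible (see \cite{KR} or \cite{KZ}).

Let $T=(S^1)^2$, with coordinate weights $\lambda,\mu$, act on
$\CP^2\times\bC^3$ by
\begin{multline*}
(t_1,t_2)\cdot([u_0:u_1:u_2],y,z_1,z_2)\\
=([u_0:t_1^6u_1:t_2^6u_2],\ y,\ t_1^3t_2^3z_1,\ t_1^2t_2^4z_2).
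\end{multline*}
The weights of $z_1$ and $z_2$ are $\beta=3\lambda+3\mu$ and
$\gamma=2\lambda+4\mu$. We represent points of $\CP^2$ by unit vectors, put
$\omega=e^{2\pi i/3}$, and define three functions $\CP^2\to\bC$ by
$$x=|u_0|^2+\omega|u_1|^2+\omega^2|u_2|^2,\qquad
a=u_0^2\,\bar u_1\bar u_2,\qquad b=u_0^3\,\bar u_1\bar u_2^2.$$
Let $\Delta\subset\bC$ be the open triangle with vertices $1,\omega,\omega^2$,
and let $U=\{u_0u_1u_2\neq0\}$. The arguments of $u_1/u_0$ and $u_2/u_0$,
together with $x$, identify $U$ with $L\times\Delta$, where $L=x^{-1}(0)$ is a
2-torus. The functions $a$ and $b$ are non-zero exactly on $U$. Outside $U$ we
have $|x|\geq1/2$.

The function
$$F=x+x^2y+az_1^2+bz_2^3:\CP^2\times\bC^3\to\bC$$
is $T$-invariant, and $0$ is a regular value. Indeed, if $x\neq0$, then
$\partial F/\partial y\neq0$. If $x=0$ and $(z_1,z_2)\neq0$, then one of the
$\partial F/\partial z_i$ is non-zero. If $x=z_1=z_2=0$, then $dF=dx$ is onto.
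Thus $X=F^{-1}(0)$ is a smooth $T$-manifold of dimension $8$.

\begin{lemma}\label{homotopy}
The projection $\pi:X\to\CP^2$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
We first show that the open subset $\cR_\Delta=\{x\in\Delta\}$ of $\cR$ is
contractible. For $0<s\le1$, the map
$$(x,y,z_1,z_2)\mapsto(s^6x,s^{-6}y,s^3z_1,s^2z_2)$$
sends $\cR$ to itself and $\cR_\Delta$ to itself. For $s$ small it sends a given
compact subset of $\cR$ into $\cR_\Delta$. A map from a sphere to $\cR_\Delta$
extends to a map from the disc to $\cR$. After rescaling, which does not change
its homotopy class in $\cR_\Delta$, it extends to a map from the disc to
$\cR_\Delta$. So $\cR_\Delta$ is contractible.

Let $O\subset L$ be open and contractible. On $O\times\Delta$ we can choose
smooth roots $a^{1/2}$ and $b^{1/3}$. The substitution
$(z_1,z_2)\mapsto(a^{1/2}z_1,b^{1/3}z_2)$ identifies
$\pi^{-1}(O\times\Delta)$ with $O\times\cR_\Delta$. Hence $\pi^{-1}(U)\to L$ is
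a fibre bundle with contractible fibre. So is $U\to L$, and therefore $\pi$ is a
homotopy equivalence over $U$.

Over $V=\CP^2\setminus L$ the equation $F=0$ can be solved for $y$, so
$\pi^{-1}(V)=V\times\bC^2$. Thus $\pi$ is a homotopy equivalence over each of
the open sets $U$, $V$, and $U\cap V$. The lemma follows from
\cite[Corollary 4K.2]{Ha} and Whitehead's theorem.
\end{proof}

If we regard $\CP^2$ as a set of Hermitian projectors, $X$ becomes a
non-singular real algebraic set, and
$$r=|y|^2+|z_1|^2+|z_2|^2$$
is a proper $T$-invariant polynomial function on it. It has only finitely many
critical values \cite[Corollary 2.8]{Mi2}. Fix $c>4$ larger than all of them,
and set
$$M=\{(v,h)\in X\times\bR \ : \ r(v)+h^2=c\},$$
where $T$ acts trivially on $h$. The proper function $r+h^2$ has the same
critical values as $r$, so $M$ is a closed smooth $T$-manifold.

\begin{lemma}\label{diffeo}
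The manifold $M$ is diffeomorphic to $\CP^2\times S^4$.
\end{lemma}

\begin{proof}
By the choice of $c$, the compact manifolds $X_c=\{r\le c\}$ and
$P=\{r+h^2\le c\}$ are deformation retracts of $X$ and $X\times\bR$. By Lemma
\ref{homotopy}, both project to $\CP^2$ by homotopy equivalences. Since
$H_1(X_c,\partial X_c)\simeq H^7(X_c)=0$, the non-empty boundary of $X_c$ is
connected. Now $M=\partial P$ is the double of $X_c$, so it is simply
connected.

As $\dim P=9$, a homotopy inverse of the projection $\pi:P\to\CP^2$ can be
chosen to be an embedding of $\CP^2$ into the interior of $P$. Since $X$ is a
regular level set of $F$, we have
$TP\oplus\bR^2\simeq\pi^*T\CP^2\oplus\bR^7$. So the normal bundle of the
embedding is stably trivial. Its rank is $5>4$, hence it is trivial. Let
$P_0=\CP^2\times D^5$ be a tubular neighbourhood, and let $P_1$ be the closure
of its complement. Then $P_1$ is simply connected by general position, its two
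boundary components are simply connected, and
$H_*(P_1,\partial P_0)=H_*(P,P_0)=0$. By the $h$-cobordism theorem
\cite[Theorem 9.1]{Mi1}, $M$ is diffeomorphic to $\partial P_0$.
\end{proof}

\begin{lemma}\label{samegraph}
$M$ is a GKM manifold. Its labelled graph is that of the product of $\CP^2$
with the unit sphere in the representation
$\bC_\beta\oplus\bC_\gamma\oplus\bR$.
\end{lemma}

\begin{proof}
At a fixed point, $u$ is one of the coordinate points $p_0,p_1,p_2$, and
$z_1=z_2=0$. Then $y=-1/x$ has modulus $1$ and $h=\pm\sqrt{c-1}$. This gives six
points $p_i^\pm$. Near each of them the projection to $(u,z_1,z_2)$ is an
equivariant local diffeomorphism. So the weights there are $\beta$, $\gamma$,
and two of $6\lambda$, $6\mu$, $6(\lambda-\mu)$. These five weights are
pairwise linearly independent.

Over a coordinate line of $\CP^2$, with $z_1=z_2=0$, we have
$|y|^2=|x|^{-2}\le4<c$. The line therefore lifts to two spheres, one in
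$\{h>0\}$ and one in $\{h<0\}$. The fibre of $M$ over $p_i$ is the sphere
$|z_1|^2+|z_2|^2+h^2=c-1$, because $a$ and $b$ vanish at $p_i$. It contains two
edges from $p_i^+$ to $p_i^-$, with labels $\beta$ and $\gamma$. We have found
four edges at every vertex, so there are no others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thirdmain}]
(a) Consider $t=(e^{2\pi i/6},1)\in T$. It fixes $u$, $y$, and $h$, and it
multiplies $z_1$ by $-1$ and $z_2$ by $\omega$. So $M^t$ is given by
$z_1=z_2=0$, and there the equation $F=0$ becomes $x(1+xy)=0$. Hence $M^t$ is
the disjoint union of
$$Y_0=M^t\cap\{x=0\}=L\times S^2\qquad\text{and}\qquad
Y_1=M^t\cap\{xy=-1\}.$$
The space $Y_1=\{(u,h) \ : \ |x(u)|^{-2}+h^2=c\}$ is the double of
$\{|x|\geq c^{-1/2}\}$, which is the complement of an open tubular
neighbourhood of the surface $L$ in $\CP^2$. Thus $Y_1$ is connected. It
contains all six fixed points.

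For $\xi\in K_T(M)\otimes\bC$ and $v\in M^t$, let ${\rm tr}_v(\xi)\in\bC$ be
the trace of $t$ on the fibre of $\xi$ at $v$. It is linear in $\xi$ and locally
constant in $v$.

Define a tuple $f$ by
$$f_{p_i^+}=(1-e^\beta)(1-e^\gamma),\qquad f_{p_i^-}=0,\qquad i=0,1,2.$$
By Lemma \ref{samegraph}, $f\in K(\Gamma)$. If $f$ were the restriction of some
$\xi\in K_T(M)\otimes\bC$, then ${\rm tr}_v(\xi)$ would take both values
$2(1-\omega)$ and $0$ on the connected space $Y_1$. So $i_T^*\otimes\bC$ is not
surjective.

Next, let $\p=\{\chi\in R[T] \ : \ \chi(t)=0\}$. Then $M^{C_\p}=M^t$, and (K3)
gives
$$K_T(M)_\p\simeq K_T(Y_0)_\p\times K_T(Y_1)_\p.$$
Lifting $(1,0)$ and clearing denominators, we find $\xi\in K_T(M)$ and
$\chi\in R[T]\setminus\p$ with $\xi|_{Y_0}=\chi$ and $\xi|_{Y_1}=0$. Then
$i_T^*(\xi)=0$, while ${\rm tr}_v(\xi)=\chi(t)\neq0$ for $v\in Y_0$. So
$i_T^*\otimes\bC$ is not injective. Together with Lemmas \ref{diffeo} and
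\ref{samegraph}, this proves (a).

(b) We induce from the maximal torus, as is done for cohomology in \cite{Fr}.
Let $T\subset G$ have rank at least two. Choose linearly independent
$\lambda,\mu\in\Lambda$ such that none of
$$\lambda,\quad\mu,\quad\lambda-\mu,\quad\lambda+\mu,\quad\lambda+2\mu$$
is proportional to a root. This is possible, because these conditions exclude
only a proper algebraic subset of $(\Lambda\otimes\bR)^2$. Let $T$ act on $M$
through the surjection $(e^\lambda,e^\mu):T\to(S^1)^2$. The proof of (a) applies
to this action, with $t$ replaced by any of its preimages.

Put $M'=G\times_TM$. This is a bundle over $G/T$ with fibre $\CP^2\times S^4$.
So it is simply connected, and by the Serre spectral sequence its integral
cohomology is torsion-free and concentrated in even degrees. The group $W$ acts
freely on $(M')^T$, and $M^T$ is a set of representatives for the orbits. The
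weights at $p\in M^T$ are those of $T_pM$ and the positive roots. Hence $M'$ is
a GKM manifold; let $\Gamma'$ be its graph.

The edges of $\Gamma'$ at $p$ are those of $\Gamma$ and those of the orbit
$Gp=G/T$. The latter join $p$ to the points $s_\alpha p$ and have labels
$\alpha$. They impose no condition on a $W$-invariant tuple, since $1-e^\alpha$
divides $\chi-s_\alpha\chi$ for every $\chi\in R[T]$. Therefore
$K(\Gamma')^W=K(\Gamma)$. Under this identification and $K_G(M')=K_T(M)$, the
map $i_G^*$ for $M'$ is the map $i_T^*$ for $M$. This proves (b).
\end{proof}

\noindent{\bf Remark.} The linear action in Lemma \ref{samegraph} satisfies
(\ref{cond}), so its equivariant $K$-theory is the torsion-free module
$K(\Gamma)$. For our action, $K_T(M)$ has non-zero $R[T]$-torsion. Thus the
labelled graph and the diffeomorphism type together do not determine $K_T(M)$,
even as an $R[T]$-module. The bound on the rank in Theorem \ref{thirdmain}(b)
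is optimal. In rank at most one, a simply connected GKM manifold without odd
cohomology has a $T$-fixed point, so it is a point or $S^2$, and it satisfies
(\ref{cond}).

\begin{thebibliography}{GKM}

\bibitem[AFP]{AFP} C. Allday, M. Franz, and V. Puppe, {\it Equivariant
cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. {\bf 366}
(2014), 6567--6589.

\bibitem[At1]{At1} M. F. Atiyah, {\it Bott periodicity and the index of elliptic
operators}, Quart. J. Math. Oxford {\bf 19} (1968), 113--140.

\bibitem[At2]{At2} M. F. Atiyah, {\it Elliptic Operators and Compact Groups},
Lecture Notes in Math. 401, Springer, 1974.

\bibitem[Be]{Be} J. P. Bell, {\it The equivariant Grothendieck groups of the
Russell-Koras threefolds}, Canad. J. Math. {\bf 53} (2001), 3--32.

\bibitem[Bo]{Bou} N. Bourbaki, {\it Commutative Algebra, Chapters 1--7},
Springer, 1989.

\bibitem[CF]{CF} P. E. Conner and E. E. Floyd, {\it On the construction of
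periodic maps without fixed points}, Proc. Amer. Math. Soc. {\bf 10} (1959),
354--360.

\bibitem[Fr]{Fr} M. Franz, {\it Syzygies in equivariant cohomology for
non-abelian Lie groups}, in: Configuration Spaces, Springer INdAM Ser. 14,
Springer, 2016, 325--360.

\bibitem[FP]{FP} M. Franz and V. Puppe, {\it Exact cohomology sequences with
integral coefficients for torus actions}, Transform. Groups {\bf 12} (2007),
65--76.

\bibitem[GM]{GM} O. Goertsches and A.-L. Mare, {\it Non-abelian GKM theory},
Math. Z. {\bf 277} (2014), 1--27.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, and R. MacPherson, {\it Equivariant
cohomology, Koszul duality, and the localization theorem}, Invent. Math.
{\bf 131} (1998), 25--83.

\bibitem[GHZ]{GHZ} V. Guillemin, T. Holm, and C. Zara, {\it A GKM description of
the equivariant cohomology ring of a homogeneous space}, J. Algebraic Combin.
{\bf 23} (2006), 21--41.

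\bibitem[GSZ]{GSZ} V. Guillemin, S. Sabatini, and C. Zara, {\it Equivariant
$K$-theory of GKM bundles}, Ann. Global Anal. Geom. {\bf 43} (2013), 31--45.

\bibitem[HHH]{HHH} M. Harada, A. Henriques, and T. Holm, {\it Computation of
generalized equivariant cohomologies of Kac-Moody flag varieties}, Adv. Math.
{\bf 197} (2005), 198--221.

\bibitem[HL]{HL} M. Harada and G. D. Landweber, {\it The $K$-theory of abelian
symplectic quotients}, Math. Res. Lett. {\bf 15} (2008), 57--72.

\bibitem[HLS]{HLS} M. Harada, G. D. Landweber, and R. Sjamaar, {\it Divided
differences and the Weyl character formula in equivariant $K$-theory}, Math.
Res. Lett. {\bf 17} (2010), 507--527.

\bibitem[Ha]{Ha} A. Hatcher, {\it Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem[KZ]{KZ} S. Kaliman and M. Zaidenberg, {\it Affine modifications and
affine hypersurfaces with a very transitive automorphism group}, Transform.
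Groups {\bf 4} (1999), 53--95.

\bibitem[KR]{KR} M. Koras and P. Russell, {\it Contractible threefolds and
$\bC^*$-actions on $\bC^3$}, J. Algebraic Geom. {\bf 6} (1997), 671--695.

\bibitem[KK]{KK} B. Kostant and S. Kumar, {\it $T$-equivariant $K$-theory of
generalized flag varieties}, J. Differential Geom. {\bf 32} (1990), 549--603.

\bibitem[MW1]{MW} A.-L. Mare and M. Willems, {\it Equivariant $K$-theory of
quaternionic flag manifolds}, J. K-Theory {\bf 4} (2009), 537--557;
arXiv:0710.3766.

\bibitem[MW2]{MW2} A.-L. Mare and M. Willems, {\it Topology of the octonionic
flag manifold}, M\"unster J. Math. {\bf 6} (2013), 483--523.

\bibitem[Mc]{Mc} J. McLeod, {\it The K\"unneth formula in equivariant
$K$-theory}, in: Algebraic Topology, Waterloo 1978, Lecture Notes in Math. 741,
Springer, 1979, 316--333.

\bibitem[Mi1]{Mi1} J. Milnor, {\it Lectures on the $h$-Cobordism Theorem},
Princeton University Press, 1965.

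\bibitem[Mi2]{Mi2} J. Milnor, {\it Singular Points of Complex Hypersurfaces},
Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[Pi]{Pi} H. V. Pittie, {\it Homogeneous vector bundles on homogeneous
spaces}, Topology {\bf 11} (1972), 199--203.

\bibitem[Ro]{Ro} I. Rosu, {\it Equivariant $K$-theory and equivariant
cohomology}, with an appendix by A. Knutson and I. Rosu, Math. Z. {\bf 243}
(2003), 423--448.

\bibitem[Se]{Se} G. Segal, {\it Equivariant $K$-theory}, Publ. Math. IH\'ES
{\bf 34} (1968), 129--151.

\bibitem[St]{St} R. Steinberg, {\it On a theorem of Pittie}, Topology {\bf 14}
(1975), 173--177.

\bibitem[VV]{VV} G. Vezzosi and A. Vistoli, {\it Higher algebraic $K$-theory for
actions of diagonalizable groups}, Invent. Math. {\bf 153} (2003), 1--44.

\end{thebibliography}

\end{document}
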